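\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Linear intersecting families with maximal cover number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s and Lov\'asz asked how few edges an intersecting $r$-uniform hypergraph with cover number $r$ can have, in general and among the subfamilies of lines of a projective plane. For lines, Kahn showed that $O(r\log r)$ suffice and that $O(r)$ do not. In this paper, we determine the answer for lines up to a factor of $\log\log r$. We prove that every linear intersecting $r$-uniform hypergraph with cover number $r$ has $\Omega(r\log r/\log\log r)$ edges. More precisely, if it has $m=o(r\log r/\log\log r)$ edges, then a linear intersecting $r$-uniform hypergraph has cover number at most $r-(1-o(1))r^2/(m+r)$, and this bound is sharp. The proof combines weighted incidence identities with linear programming duality and a semi-random rounding procedure.
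\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Throughout, $r\geq 2$ is an integer, hypergraphs are finite, and logarithms are natural. A hypergraph $\cH$ is \emph{$r$-uniform} if each edge has $r$ vertices, \emph{intersecting} if any two edges meet, and \emph{linear} if any two distinct edges share at most one vertex. The \emph{cover number} $\tau(\cH)$ is the least size of a set of vertices meeting every edge. In an intersecting $r$-uniform hypergraph each edge is itself such a set, so $\tau(\cH)\leq r$. Equality holds for the $r^2-r+1$ lines of a projective plane of order $r-1$.

Erd\H{o}s and Lov\'asz \cite{EL75} asked for the least number $n(r)$ of edges in an intersecting $r$-uniform hypergraph with cover number $r$. They proved that $n(r)\geq \frac{8}{3}r-3$, a bound recently improved by Sivashankar \cite{S26}. They also showed that $4r^{3/2}\log r$ random lines of a plane of order $r-1$ have cover number $r$ with high probability, and conjectured that $O(r\log r)$ lines are enough. Kahn \cite{K92} confirmed this, with $22r\log r$ lines. Later he proved that $n(r)=O(r)$ \cite{K94}, using hypergraphs in which some pairs of edges have very large intersections. This leaves the problem open in the geometric setting where it began.

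\begin{question}\label{quest:main}
How many lines of a projective plane of order $r-1$ are needed to obtain cover number $r$? More generally, how many edges must a linear intersecting $r$-uniform hypergraph with cover number $r$ have?
\end{question}

By duality, the first part of Question~\ref{quest:main} asks for the smallest set of points in a plane of order $q=r-1$ which cannot be covered by $q$ lines. Such a set must be a blocking set, but this alone forces only a linear number of points.

The best lower bound known to us is again due to Kahn \cite[Section 5]{K94}. He showed that if $c$ is fixed, and $\cH$ is an intersecting $r$-uniform hypergraph with at most $cr$ edges and pairwise intersections of size $o(r)$, then
\begin{equation}\label{eq:kahn}
\tau(\cH)\leq \left(\frac{c}{c+1}+o(1)\right)r.
\end{equation}
Thus the answer to Question~\ref{quest:main} is superlinear, although \eqref{eq:kahn} gives no rate of growth. Bar\'at \cite{B21} computed the answer in the planes with $r\leq 6$. We point out that $r\log r$ is described as the correct order of magnitude in \cite[Section 7]{B21}, with a reference to \cite{K92}. The theorem of \cite{K92}, however, is an upper bound obtained from random lines, and it does not rule out a much smaller structured family.

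Our first main result shows that no family can improve on random lines by more than a factor of order $\log\log r$.

\begin{thm}\label{thm:lower-bound}
Let $r$ be sufficiently large, and let $\cH$ be a linear intersecting $r$-uniform hypergraph with $\tau(\cH)\geq r-1$. Then $\cH$ has more than $\dfrac{r\log r}{200\log\log r}$ edges.
\end{thm}

Applying Theorem~\ref{thm:lower-bound} and the theorem of \cite{K92} in the dual plane, we obtain the following.

\begin{cor}\label{cor:planes}
Let $\Pi$ be any projective plane of sufficiently large order $q$, and let $f(\Pi)$ be the least size of a set of points of $\Pi$ which cannot be covered by $q$ lines. Then
$$
\frac{q\log q}{200\log\log q}< f(\Pi)=O(q\log q).
$$
\end{cor}

We have not been able to remove the factor $\log\log q$; the obstacle is described in Remark~\ref{rem:loglog}. We include the value $\tau(\cH)=r-1$ in Theorem~\ref{thm:lower-bound} because of a conjecture of Mansour, Song and Yuster \cite{MSY09}, according to which $O(r)$ edges suffice for an intersecting $r$-partite hypergraph with cover number at least $r-1$. Theorem~\ref{thm:lower-bound} shows that such hypergraphs cannot be linear when $r$ is large.

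Theorem~\ref{thm:lower-bound} is a consequence of a more precise estimate. For linear hypergraphs, it extends \eqref{eq:kahn} from bounded $c$ to $c=o(\log r/\log\log r)$, with an error that is small even compared with the saving $r/(c+1)$.

\begin{thm}\label{thm:sharp}
Let $0<\varepsilon<1$, and let $r$ be sufficiently large in terms of $\varepsilon$. If $\cH$ is a linear intersecting $r$-uniform hypergraph with $m\leq \dfrac{\varepsilon^2 r\log r}{150\log\log r}$ edges, then
$$
\tau(\cH)\leq r-(1-\varepsilon)\frac{r^2}{m+r}.
$$
\end{thm}

The factor $1-\varepsilon$ cannot be replaced by a constant larger than $1$, even for lines of a Desarguesian plane.

\begin{ex}\label{ex:denniston}
Let $q$ and $d$ be powers of $2$ with $2\leq d\leq q$, and put $r=q+1$. Denniston \cite{D69} constructed a set of $m=(d-1)r+1$ points in $\bP^2(\F_q)$ which meets every line in $0$ or $d$ points. The dual family $\cH$ of $m$ lines satisfies
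$$
\tau(\cH)\geq \frac{m}{d}=\frac{mr}{m+r-1}>r-\frac{r^2}{m+r}.
$$
\end{ex}

Finally, we give a rate of growth under Kahn's weaker hypothesis that the pairwise intersections have size $o(r)$.

\begin{thm}\label{thm:lambda}
Let $\cH$ be an intersecting $r$-uniform hypergraph with $\tau(\cH)=r$, in which any two distinct edges share at most $\lambda$ vertices. If $s=r/\lambda$ is sufficiently large, then $\cH$ has at least $\frac{r}{3}\sqrt{\log s/\log\log s}$ edges.
\end{thm}

Let us indicate where the difficulty in Theorem~\ref{thm:sharp} lies. Write $K=1+m/r$. The bound \eqref{eq:kahn} is obtained by rounding a fractional cover, and this cover saves only about $r/K$ over the trivial bound. Rounding with such accuracy is possible when the degrees are $O(\log r/\log\log r)$. On the other hand, we can only afford to pay separately for the vertices whose degree is at least of order $K^2$. These two facts lead to the square root in Theorem~\ref{thm:lambda}. The main new step is Proposition~\ref{prop:fractional}, which shows that in the linear case essentially the whole saving survives when each use of a vertex is credited with only $O(K)$ edges.

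\subsection*{Structure of the paper.} In Section~\ref{sect:prelims}, we pass to the dual language of points and lines, define fractional partitions, and record the incidence identities. In Section~\ref{sect:fractional}, we use these identities to construct a fractional partition of small weight into small collinear sets. Section~\ref{sect:rounding} shows how to round a fractional partition to a cover. We prove Theorem~\ref{thm:sharp}, Theorem~\ref{thm:lower-bound} and Theorem~\ref{thm:lambda} in Section~\ref{sect:proofs}.

\section{Preliminaries and auxiliary lemmas}\label{sect:prelims}

\subsection{Basic definitions.} An \emph{$(r,\lambda)$-space} is a finite set $X$ of \emph{points} together with a finite indexed family of subsets of $X$, called \emph{lines}, such that each point lies on exactly $r$ lines, and any two distinct points lie on at least one and at most $\lambda$ common lines. Empty and repeated lines are allowed. Each subset $X'\subseteq X$ is again an $(r,\lambda)$-space, with lines $\ell\cap X'$. A set of points is \emph{collinear} if it is contained in a line. We write $\rho(X)$ for the least number of lines, or equivalently of collinear sets, whose union is $X$.

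Suppose that $\cH$ is an intersecting $r$-uniform hypergraph in which distinct edges share at most $\lambda$ vertices. Let $X$ be its set of edges, and for each vertex take the set of edges containing it as a line. This makes $X$ an $(r,\lambda)$-space with $\rho(X)=\tau(\cH)$, which we call the \emph{dual} of $\cH$. Linear hypergraphs correspond to $\lambda=1$.

Very long lines can be removed at a small cost.

\begin{lem}\label{lem:long-lines}
Let $X$ be an $(r,\lambda)$-space and let $D>0$. There is a subset $X'\subseteq X$ with at most $D$ points on each line such that $\rho(X)\leq \rho(X')+|X|/D$.
\end{lem}

\begin{proof}
As long as some line contains more than $D$ of the remaining points, delete the points of that line. This happens at most $|X|/D$ times.
\end{proof}

\subsection{Fractional partitions} For a real number $t$, we write $t_+=\max(t,0)$.

\begin{defn}
Let $X$ be an $(r,\lambda)$-space, let $k$ be a positive integer, and let $\eta>0$. A \emph{$(k,\eta)$-weighting} of $X$ assigns a weight $x(S)\geq 0$ to each collinear set $S$ with $1\leq |S|\leq k$, in such a way that
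$$
\sum_{S\supseteq\{P,Q\}}x(S)\leq \eta \quad \text{for all distinct } P,Q\in X.
$$
Its \emph{total weight} is $|x|=\sum_S x(S)$, and the \emph{degree} of a point $P$ is $d_x(P)=\sum_{S\ni P}x(S)$. If all degrees are equal to $1$, we call $x$ a \emph{$(k,\eta)$-partition}.
\end{defn}

Note that a $(k,\eta)$-partition satisfies $|x|\leq \sum_S |S|\,x(S)=|X|$.

\begin{lem}\label{lem:trimming}
If $x$ is a $(k,\eta)$-weighting of $X$, then $X$ has a $(k,\eta)$-partition of total weight at most
$$
|x|+\sum_{P\in X}\big(1-d_x(P)\big)_+.
$$
\end{lem}

\begin{proof}
We treat the points one at a time. If $P$ has degree $d<1$, add $1-d$ to the weight of $\{P\}$. If $P$ has degree $d>1$, then for each $S\ni P$ move the fraction $1-1/d$ of the weight of $S$ to $S\setminus\{P\}$, discarding it when $S=\{P\}$. Either operation makes the degree of $P$ equal to $1$, leaves the other degrees unchanged, and does not increase the weight of the sets containing a given pair. Only the first operation increases the total weight.
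\end{proof}

\subsection{Weighted point-line incidences} For functions $u,v\colon X\to\R$ and a set $S\subseteq X$, put $u(S)=\sum_{P\in S}u(P)$ and $\langle u,v\rangle=\sum_{P\in X}u(P)v(P)$.

\begin{lem}\label{lem:identities}
Let $X$ be an $(r,1)$-space, and let $u,v\colon X\to\R$. Then
\begin{align}
\sum_{\ell}u(\ell)&=r\,u(X), \label{eq:first-moment}\\
\sum_{\ell}u(\ell)v(\ell)&=u(X)v(X)+(r-1)\langle u,v\rangle, \label{eq:second-moment}
\end{align}
where $\ell$ runs over all lines.
\end{lem}

\begin{proof}
On the left side of \eqref{eq:first-moment}, each term $u(P)$ occurs $r$ times. On the left side of \eqref{eq:second-moment}, the term $u(P)v(Q)$ occurs $r$ times if $P=Q$ and once otherwise.
\end{proof}

\begin{rem}
For $u=v=1$, these are the standard equations for the intersection numbers of a point set in a projective plane. Combining them with an upper bound on the intersection numbers restricts the size of the set; see for example \cite[Section 2.5]{AGY23}, where the upper bound comes from B\'ezout's theorem. We use a weighted form of this technique, in which the upper bound comes from the constraints of a linear program.
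\end{rem}

\section{Fractional partitions into small collinear sets}\label{sect:fractional}

In this section, we prove the following proposition.

\begin{prop}\label{prop:fractional}
Let $X$ be an $(r,1)$-space with $m$ points and at most $r^{1/8}$ points on each line. Let $0<\gamma<1$ and $K\geq 1+m/r$, and let $k\geq 4K/\gamma^2$ be an integer. Then $X$ has a $(k,r^{-1/2})$-partition $x$ with
$$
|x|\leq r-(1-\gamma)\frac{r}{K}+\frac{7K}{\gamma}\,r^{7/8}.
$$
\end{prop}

\subsection{An inequality for weighted points} The dual of the relevant linear program asks for weights on the points such that any $k$ collinear points have total weight at most $1$. A long line may then have weight much larger than $1$, and nothing in our hypotheses says that long lines are rare. The key observation is that the weights themselves force long lines to be rare, as soon as their sum is of order $r$.

\begin{lem}\label{lem:key}
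Let $X$ be an $(r,1)$-space with $m$ points and at most $D$ points on each line. Let $0<\gamma<1$ and $K\geq 1+m/r$, and let $k\geq 4K/\gamma^2$ be an integer. Given $y\colon X\to[0,1]$, call a line $\ell$ \emph{good} if $y(S)\leq 1$ for every $S\subseteq \ell$ with $|S|\leq k$. If at most $b$ lines are not good, then
$$
y(X)\leq r-(1-\gamma)\frac{r}{K}+1+\frac{2bD^2}{\gamma r}.
$$
\end{lem}

\begin{proof}
Put $Y=y(X)$. Since $K\geq 1$, we have $r-(1-\gamma)r/K\geq \gamma r$, so we may assume that $Y\geq \gamma r$. Define
$$
z(P)=\left(y(P)-\frac1k\right)_+, \qquad Z=z(X).
$$
As $m<Kr$, we have $m/k\leq \gamma^2r/4$. Hence $Z\geq Y-m/k\geq \gamma r/2$, and the ratio $\kappa=m/Z$ satisfies
\begin{equation}\label{eq:kappa}
\kappa\leq \frac{2K}{\gamma}\leq \frac{\gamma k}{2}.
\end{equation}

\begin{claim}\label{claim:good}
Every good line $\ell$ satisfies $z(\ell)\leq 1$ and $y(\ell)\leq 1+(|\ell|-k)_+/k$.
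\end{claim}

If $|\ell|\leq k$, then $z(\ell)\leq y(\ell)\leq 1$. Otherwise, let $S$ consist of $k$ points of $\ell$ with the largest values of $y$. Since $y(S)\leq 1$, each point $P\in \ell\setminus S$ has $y(P)\leq 1/k$, and so $z(P)=0$. Both inequalities of Claim~\ref{claim:good} follow.

\begin{claim}\label{claim:excess}
We have $\displaystyle\sum_{\ell \text{ good}}\frac{(|\ell|-k)_+}{k}\leq \gamma(r-1)\langle z,y\rangle$.
\end{claim}

To see this, consider the function $u=1-\kappa z$. It satisfies $u(X)=m-\kappa Z=0$ and
$$
\langle u,u\rangle=m-2\kappa Z+\kappa^2\langle z,z\rangle=\kappa^2\langle z,z\rangle-m\leq \kappa^2\langle z,y\rangle,
$$
where we used $0\leq z\leq y$. By \eqref{eq:second-moment},
\begin{equation}\label{eq:variance}
\sum_{\ell}\big(|\ell|-\kappa z(\ell)\big)^2=(r-1)\langle u,u\rangle\leq \kappa^2(r-1)\langle z,y\rangle.
\end{equation}
Let $\ell$ be a good line with $|\ell|>k$. Claim~\ref{claim:good} and \eqref{eq:kappa} give $\kappa z(\ell)\leq k/2$, and therefore
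$$
\big(|\ell|-\kappa z(\ell)\big)^2\geq \left((|\ell|-k)+\frac k2\right)^2\geq 2k(|\ell|-k).
$$
Thus, by \eqref{eq:variance}, the sum in Claim~\ref{claim:excess} is at most $\frac{\kappa^2}{2k^2}(r-1)\langle z,y\rangle$. Since $\kappa^2/(2k^2)\leq \gamma^2/8\leq \gamma$ by \eqref{eq:kappa}, the claim is proved.

\smallskip

We now apply \eqref{eq:second-moment} to $z$ and $y$. By Claim~\ref{claim:good}, a good line satisfies $z(\ell)y(\ell)\leq z(\ell)+(|\ell|-k)_+/k$, while any other line satisfies $z(\ell)y(\ell)\leq D^2$. Using \eqref{eq:first-moment} and Claim~\ref{claim:excess}, we obtain
$$
ZY+(r-1)\langle z,y\rangle=\sum_{\ell}z(\ell)y(\ell)\leq rZ+\gamma(r-1)\langle z,y\rangle+bD^2.
$$
Because $z(P)$ is a nondecreasing function of $y(P)$, Chebyshev's sum inequality gives $\langle z,y\rangle\geq ZY/m$. Setting $w=(1-\gamma)(r-1)$ and dividing by $Z$, we arrive at
$$
Y\left(1+\frac wm\right)\leq r+\frac{bD^2}{Z}.
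$$
Finally, $m+w\leq Kr$ and $Z\geq \gamma r/2$, so
$$
Y\leq r-\frac{rw}{m+w}+\frac{bD^2}{Z}\leq r-\frac wK+\frac{2bD^2}{\gamma r}.
$$
The lemma follows, since $w/K\geq (1-\gamma)r/K-1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:fractional}}

Put $\eta=r^{-1/2}$. Introduce a variable $t(P)\geq 0$ for each point $P$, and a variable $x(\ell,S)\geq 0$ for each line $\ell$ and each $S\subseteq \ell$ with $1\leq |S|\leq k$. Let $W$ be the minimum of the sum of all these variables, subject to
$$
t(P)+\sum_{(\ell,S):\,P\in S}x(\ell,S)\geq 1 \quad \text{for each } P, \qquad \sum_{S}x(\ell,S)\leq \eta \quad \text{for each } \ell.
$$
This program is feasible, as we may take all $t(P)=1$ and all $x(\ell,S)=0$. Given an optimal solution, assign to each set $S$ the weight $\sum_\ell x(\ell,S)$, and add $t(P)$ to the weight of $\{P\}$. Two distinct points lie on only one common line, so this is a $(k,\eta)$-weighting. It has total weight $W$, and all its degrees are at least $1$. By Lemma~\ref{lem:trimming}, it is enough to bound $W$.

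By linear programming duality, there are a function $y\colon X\to[0,1]$ and numbers $a(\ell)\geq 0$ such that
$$
W=y(X)-\eta\sum_\ell a(\ell), \qquad y(S)\leq 1+a(\ell) \quad \text{whenever } S\subseteq\ell \text{ and } |S|\leq k.
$$
Since $W\geq 0$, we have $\sum_\ell a(\ell)\leq m/\eta$. Put $\alpha=r^{-1/8}$. Then the number $b$ of lines with $a(\ell)>\alpha$ satisfies
$$
b\leq \frac{m}{\alpha\eta}\leq Kr^{13/8},
$$
and all the other lines are good for the function $y/(1+\alpha)$. Lemma~\ref{lem:key}, applied to this function with $D=r^{1/8}$, yields
$$
W\leq y(X)\leq (1+\alpha)\left(r-(1-\gamma)\frac rK+1+\frac{2K}{\gamma}r^{7/8}\right).
$$
As $\alpha r=r^{7/8}$ and $1+\alpha\leq 2$, we conclude that
$$
W\leq r-(1-\gamma)\frac rK+r^{7/8}+2+\frac{4K}{\gamma}r^{7/8}\leq r-(1-\gamma)\frac rK+\frac{7K}{\gamma}r^{7/8},
$$
which proves the proposition. \qed

\section{Rounding fractional partitions}\label{sect:rounding}

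We round by the semi-random method of R\"odl \cite{R85} and Frankl and R\"odl \cite{FR85}, in the weighted form due to Kahn \cite{K96}. Those results concern sets of bounded size. Alon, Bollob\'as, Kim and Vu \cite{ABKV03} allow the size to grow, for regular uniform hypergraphs. We need arbitrary weights, sets of growing and unequal sizes, and an explicit error term, so we give a complete proof.

\begin{prop}\label{prop:rounding}
Let $k$ be a positive integer, let $0<\delta\leq 1/k$, and let $0<\eta\leq \delta^{k+5}$. If $x$ is a $(k,\eta)$-partition of an $(r,\lambda)$-space $X$, then
$$
\rho(X)\leq |x|+5\delta|X|.
$$
\end{prop}

We first analyze a single round.

\begin{lem}\label{lem:one-round}
Let $x$ be a $(k,\eta)$-partition of an $(r,\lambda)$-space $X$, and let $0<\delta\leq 1/k$. Form a random family $\cA$ by including each set $S$ independently with probability $1-e^{-\delta x(S)}$, and let $X'$ be the set of points not covered by $\cA$. Then $\E|X'|=e^{-\delta}|X|$. Moreover, for each outcome one can choose a $(k,e^{\delta k}\eta)$-partition $x'$ of $X'$ so that
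$$
\E\big(|\cA|+|x'|\big)\leq |x|+\left(\frac{\delta^2}{2}+k\sqrt{2\delta\eta}\right)|X|.
$$
\end{lem}

\begin{proof}
For $T\subseteq X$, let $\mu(T)$ be the total weight of the sets that meet $T$. Then
$$
\Pr(T\subseteq X')=e^{-\delta\mu(T)}.
$$
We have $\mu(\{P\})=1$ for each point $P$, which gives the formula for $\E|X'|$. We also have $\mu(T)\leq |T|$.

Define $\tilde x(S)=e^{\delta(\mu(S)-1)}x(S)$ if $S\subseteq X'$, and $\tilde x(S)=0$ otherwise. This is a $(k,e^{\delta k}\eta)$-weighting of $X'$, and $\E\,\tilde x(S)=e^{-\delta}x(S)$. Since $\E|\cA|\leq \delta|x|$ and $|x|\leq |X|$,
\begin{equation}\label{eq:weight}
\E\big(|\cA|+|\tilde x|\big)\leq (\delta+e^{-\delta})|x|\leq |x|+\frac{\delta^2}{2}|X|.
\end{equation}

Next, we show that the degrees of $\tilde x$ are close to $1$. Fix a point $P$, and condition on the event $P\in X'$. A set $T\ni P$ lies in $X'$ with conditional probability $e^{-\delta(\mu(T)-1)}$. Hence $d_{\tilde x}(P)$ has conditional mean $\sum_{S\ni P}x(S)=1$, and its conditional variance equals
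$$
\sum_{S\ni P}\sum_{T\ni P}x(S)x(T)\big(e^{\delta\nu(S,T)}-1\big), \quad \text{where } \nu(S,T)=\mu(S)+\mu(T)-\mu(S\cup T)-1.
$$
By inclusion-exclusion, $\nu(S,T)$ is the total weight of the sets which meet both $S$ and $T$ and do not contain $P$. In particular, $0\leq \delta\nu(S,T)\leq \delta k\leq 1$, so $e^{\delta\nu(S,T)}-1\leq 2\delta\nu(S,T)$.

For a set $U\not\ni P$ with $|U|\leq k$, let $\sigma(U)$ be the total weight of the sets which contain $P$ and meet $U$. Summing over the points of $U$, we see that $\sigma(U)\leq k\eta$. Therefore,
\begin{align*}
\sum_{S\ni P}\sum_{T\ni P}x(S)x(T)\nu(S,T)&=\sum_{U\not\ni P}x(U)\sigma(U)^2\leq k\eta\sum_{U\not\ni P}x(U)\sigma(U)\\
&=k\eta\sum_{S\ni P}x(S)\big(\mu(S)-1\big)\leq k^2\eta.
\end{align*}
The conditional variance of $d_{\tilde x}(P)$ is thus at most $2\delta k^2\eta$. Applying the Cauchy--Schwarz inequality and summing over $P$, we get
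\begin{equation}\label{eq:deficit}
\E\sum_{P\in X'}\big(1-d_{\tilde x}(P)\big)_+\leq k\sqrt{2\delta\eta}\,|X|.
\end{equation}
Let $x'$ be the partition obtained from $\tilde x$ by Lemma~\ref{lem:trimming}. Adding \eqref{eq:weight} and \eqref{eq:deficit} completes the proof.
\end{proof}

Each round returns an exact fractional partition, so the errors of successive rounds simply add up.

\begin{proof}[Proof of Proposition~\ref{prop:rounding}]
Put $N=\lceil \delta^{-1}\log(1/\delta)\rceil$ and $\eta_i=e^{\delta ki}\eta$. Starting from $X_0=X$ and $x_0=x$, apply Lemma~\ref{lem:one-round} $N$ times. For $0\leq i<N$, round $i$ begins with a $(k,\eta_i)$-partition $x_i$ of $X_i$. It produces a family $\cA_i$ of collinear sets covering $X_i\setminus X_{i+1}$, and a $(k,\eta_{i+1})$-partition $x_{i+1}$ of $X_{i+1}$. We have $\E|X_i|=e^{-\delta i}|X|$.

For $i<N$ we have $\eta_i\leq \delta^{-k}\eta\leq \delta^5$, so
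$$
\frac{\delta^2}{2}+k\sqrt{2\delta\eta_i}\leq \frac{\delta^2}{2}+\sqrt2\,k\delta^3\leq 2\delta^2.
$$
Consequently, $\E|\cA_i|+\E|x_{i+1}|\leq \E|x_i|+2\delta^2e^{-\delta i}|X|$. Summing over $i$, and using $1-e^{-\delta}\geq \delta/2$, we obtain
$$
\E\sum_{i<N}|\cA_i|\leq |x|+\frac{2\delta^2}{1-e^{-\delta}}|X|\leq |x|+4\delta|X|.
$$
The families $\cA_i$, together with the singletons of $X_N$, cover $X$. Since $\E|X_N|\leq \delta|X|$, some outcome gives a cover by at most $|x|+5\delta|X|$ collinear sets.
\end{proof}

\section{Covers with fewer than \texorpdfstring{$r$}{r} lines}\label{sect:proofs}

\subsection{Proof of Theorem~\ref{thm:sharp}}

Let $X$ be the dual of $\cH$, which is an $(r,1)$-space with $m$ points. Set
$$
L=\frac{\log r}{\log\log r}, \qquad K=1+\frac mr, \qquad \gamma=\frac{\varepsilon}{2}, \qquad k=\left\lceil \frac{16K}{\varepsilon^2}\right\rceil, \qquad \delta=\frac{1}{k^2}.
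$$
For large $r$, the hypothesis on $m$ gives $K\leq \varepsilon^2L/136$. Hence $16\leq k\leq 17K/\varepsilon^2\leq L/8$, and
$$
4(k+5)\log k\leq 8k\log k\leq L\log\log r=\log r.
$$
In other words, $r^{-1/2}\leq \delta^{k+5}$.

Apply Lemma~\ref{lem:long-lines} with $D=r^{1/8}$ to obtain $X'\subseteq X$ with $\rho(X)\leq \rho(X')+Kr^{7/8}$. Since $K\geq 1+|X'|/r$ and $k\geq 4K/\gamma^2$, Proposition~\ref{prop:fractional} provides a $(k,r^{-1/2})$-partition of $X'$, to which Proposition~\ref{prop:rounding} applies. Altogether,
$$
\rho(X)\leq r-\left(1-\frac\varepsilon2\right)\frac rK+\frac{15K}{\varepsilon}r^{7/8}+5\delta m.
$$
The last term is at most $5Kr/k^2\leq \varepsilon r/(4K)$. As $K\leq \log r$, the term $15Kr^{7/8}/\varepsilon$ is also at most $\varepsilon r/(4K)$ when $r$ is large in terms of $\varepsilon$. We conclude that
$$
\tau(\cH)=\rho(X)\leq r-(1-\varepsilon)\frac rK=r-(1-\varepsilon)\frac{r^2}{m+r},
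$$
as claimed. \qed

\subsection{Proof of Theorem~\ref{thm:lower-bound}}

Suppose that $\cH$ has $m\leq r\log r/(200\log\log r)$ edges. Since $(9/10)^2/150>1/200$, Theorem~\ref{thm:sharp} applies with $\varepsilon=9/10$. For large $r$ we have $m+r\leq r\log r$, and so
$$
\tau(\cH)\leq r-\frac{r}{10\log r}<r-1,
$$
contrary to the hypothesis. \qed

\subsection{Proof of Theorem~\ref{thm:lambda}}

Here we combine Proposition~\ref{prop:rounding} with the explicit fractional cover behind \eqref{eq:kahn}. Let $X$ be the dual of $\cH$, an $(r,\lambda)$-space with $m$ points and $\rho(X)=r$. Set
$$
K=1+\frac mr, \qquad k=\lceil 4K^2\rceil, \qquad \delta=\frac{1}{5k}.
$$
Then $5\delta m=m/k<r/(4K)$. By Lemma~\ref{lem:long-lines}, there is $X'\subseteq X$ with at most $k$ points on each line and $\rho(X)<\rho(X')+r/(4K)$. In particular, $m'=|X'|\geq 1$.

Give each nonempty line $\ell$ of $X'$ the weight $|\ell|/(m'+r-1)$, adding the weights of lines that coincide as sets. For every $P\in X'$ we have $\sum_{\ell\ni P}|\ell|\geq r+(m'-1)$, so all degrees are at least $1$. The sets containing two given points have total weight at most $\lambda k/r$, and the sum of all weights is
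$$
\frac{m'r}{m'+r-1}=r-\frac{r(r-1)}{m'+r-1}\leq r-\frac{r-1}{K}.
$$
By Lemma~\ref{lem:trimming}, $X'$ has a $(k,\lambda k/r)$-partition of total weight at most $r-(r-1)/K$. If $\lambda k/r\leq \delta^{k+5}$, then Proposition~\ref{prop:rounding} gives
$$
\rho(X)<r-\frac{r-1}{K}+\frac{r}{2K}\leq r,
$$
a contradiction. Hence $s=r/\lambda<(5k)^{k+6}$. For large $s$, this forces $k\geq \frac34\log s/\log\log s$. Since $k\leq 5K^2$ and $\sqrt{3/20}>1/3$, we deduce that
$$
\frac mr=K-1\geq \frac13\sqrt{\frac{\log s}{\log\log s}}
$$
when $s$ is sufficiently large. \qed

\medskip

We finish by discussing the gap that remains in Question~\ref{quest:main}.

\begin{rem}\label{rem:loglog}
The factor $\log\log r$ enters only through the hypothesis $\eta\leq\delta^{k+5}$ in Proposition~\ref{prop:rounding}. Indeed, for fixed $\gamma$ the error term in Proposition~\ref{prop:fractional} is $o(r/K)$ whenever $K=o(r^{1/16})$. The difficulty is already present when $X$ is a Steiner system with blocks of size $k$, so that $m=r(k-1)+1$. A cover by $r-1$ blocks then uses only $(1+O(1/k))m/k$ blocks. Heuristically, a random greedy procedure runs out of uncovered blocks when the proportion of uncovered points falls to about $r^{-1/(k-1)}$, and this is $O(1/k)$ only if $k\log k=O(\log r)$. The covers of size $(1+o(1))m/k$ that \cite{ABKV03} provides for $k=o(\log r)$ are not accurate enough for this purpose. It seems reasonable to conjecture that Theorem~\ref{thm:lower-bound} holds with a lower bound of order $r\log r$, but a proof would appear to need a different way of rounding.
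\end{rem}

\end{document}
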